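\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable dissipative soliton pulsation with any prescribed energy pattern in a Mamyshev oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipative solitons (DSs) in a Mamyshev oscillator (MO) can pulsate from one round trip to the next. A few periods have been observed at small filter separation, with output energy ratios up to 40, but the large ratios were attributed to polarization effects. Here, we prove that the scalar lumped model of an MO places no restriction on the period, depth or pattern of pulsation. Every periodic sequence of positive numbers is reproduced, up to scale and to any accuracy, by the pulse energies of an exponentially stable DS. This holds at every sufficiently large filter separation, on an open set of weakly dispersive cavities. With unequal filter bandwidths, the pattern appears throughout one arm and at a linear output port, so the energy ratio there is unbounded. Chaotic orbits follow arbitrary sequences of given energy levels. The proof reduces the field dynamics, with controlled errors, to an explicit one-dimensional map built from the Airy function. The results show that self-phase modulation and offset filtering suffice for extreme pulsation.
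\end{abstract}

\maketitle

\section{Introduction}

A dissipative soliton (DS) in a mode-locked laser need not repeat after every round trip \cite{grelu}. It may repeat only after $N$ round trips (period-$N$ pulsation), or never \cite{soto,wang}. How strong this pulsation can be is a basic question for laser dynamics and design. Simulations of the cubic-quintic Ginzburg-Landau equation give energy changes of more than two orders of magnitude \cite{chang}. That equation averages over the cavity, however, and does not tell which arrangement of components can produce them.

The Mamyshev oscillator (MO) has few components. In each of two arms, self-phase modulation (SPM) broadens an amplified pulse and an offset filter selects part of its spectrum \cite{mamyshev,liu}. Pitois et al.\ reported limit cycles in chains of such regenerators \cite{pitois}. Cao et al., whose work is the starting point of this paper, observed periods 2, 3 and 9 and chaos in an ytterbium MO after reducing the filter separation \cite{cao}. They measured an energy ratio of 40 behind a polarizing beam splitter, and cautioned that this port is nonlinear. Their vector simulation gave a ratio of 3.3 at the output and 1.3 inside the cavity. Their scalar simulation, with a linear output port, gave only 1.006. They left open what the regenerators can do without nonlinear polarization rotation (NPR). Later simulations found periods controlled by the filter separation and energy fluctuations of 2--47\% of the maximum \cite{kuprikov}; see also Ref.~\cite{yan}.

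On the theoretical side, one-dimensional maps built from assumed gain and loss curves explain period doubling qualitatively \cite{li,kutz}. For lumped models of the full field, the essential spectrum is known analytically, while the pulses and their discrete multipliers are computed numerically \cite{shinglot}. We know of no earlier proof that an MO supports a stable pulsating DS.

Here, we prove that the scalar MO supports stable pulsation with every period and, to any accuracy, every pattern of relative pulse energies. In particular, the energy ratio at a linear output port can exceed any bound. Neither NPR nor a small filter separation is needed. The mechanism is the curvature of the SPM spectrum near its edge, which changes the duration of the filtered pulse and hence the next spectral broadening. All results are analytical.

\section{Laser design and stable operation}

We use the scalar form of the lumped model in Ref.~\cite{cao}. The loop consists of arm 1, filter 1, arm 2, a linear output coupler and filter 2. Each arm contains a gain fiber of length $L$, a passive fiber and an adjustable linear loss. In the fibers,
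\begin{equation}
u_z=-\frac{i\beta_2}{2}u_{tt}+i\gamma|u|^2u
+\frac g2\Big(u+\frac{u_{tt}}{\Omega_g^2}\Big),
\label{nlse}
\end{equation}
where $t\in\mathbb R$, $g=g_0e^{-E/E_{\rm sat}}$ and $E=\int|u|^2dt$. Passive fibers have $g_0=0$. Filters 1 and 2 multiply a component $e^{i\omega t}$ by $e^{-(\omega-\Omega)^2/2\eta^2}$ and $e^{-\omega^2/2}$. Thus $\Omega$ is the filter separation in units of the bandwidth of filter 2, and $\eta$ is the bandwidth ratio. We write
\[
h(t)=e^{-t^2/2},\qquad \eps=(2\Omega)^{-1/3}.
\]

We first set $\beta_2=\Omega_g^{-2}=0$ and restore these terms later. An arm then multiplies the field by a constant and adds a phase proportional to the intensity. Scale the input $U$ of arm 1 so that this phase is $\Omega|U|^2$. Apart from a constant and the carrier $e^{i\Omega t}$, the field behind filter 1 is
\begin{equation}
V(\tau)=\int h(\tau-\eta s)\,U(s)\,e^{i\Omega(|U(s)|^2-s)}ds,
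\label{V}
\end{equation}
with $\tau=\eta t$. We consider two designs, each with a pump parameter $\mu$.

\emph{Design I} has equal filters ($\eta=1$) and identical, strongly saturated arms. We normalize $\int\gamma\,dz=1$ in each arm, put $g_0L=e^{E_*/E_{\rm sat}}$ and let $E_{\rm sat}\to0$. Each amplifier then clamps the energy to $E_*$ (see Appendix). Reversing $t$ reverses the filter offset, so a round trip is two steps of the map
\begin{equation}
\begin{split}
U^+(t)&=(E_*/\Omega)^{1/2}\,V(-t)/\|V\|_{L^2},\\
E_*&=(\pi e/2)^{1/2}\,\Omega\,(1+2\eps^2\mu).
\end{split}
\label{dI}
\end{equation}

\emph{Design II} has a fixed $\eta\le1/3$ and unsaturated gain ($E_{\rm sat}\to\infty$). A round trip is one step of
\begin{equation}
U^+(t)=G_1G_2\!\int\! h\Big(t-\frac\tau\eta\Big)V
e^{iG_2^2|V|^2+i\Omega\tau/\eta}d\tau .
\label{dII}
\end{equation}
The gains and losses can give $G_1$ and $G_2$ any positive values. We choose
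\[
G_1^2=\frac{(e/2)^{1/2}}{\pi}(1+2\eps^2\mu),\qquad
G_2=\frac{\Omega}{2\pi\eps U_0(0)},
\]
where $U_0(t)=(e/2)^{1/4}h(t-2^{-1/2})$ is a reference pulse. The slope $(|U_0|^2)'$ has a unique global maximum, equal to 1, at $t=0$, and $(|U_0|^2)'''(0)=-4$.

We identify fields that differ by a time shift and a constant phase. A field near $U_0$ then has a unique nearby representative
\begin{equation}
\begin{gathered}
U=(1+2\eps^2x)^{1/2}\,W,\qquad W(0)>0,\\
(|W|^2)'(0)=1,\qquad (|W|^2)''(0)=0 .
\end{gathered}
\label{gauge}
\end{equation}
Its peak SPM frequency shift is $\Omega+x/\eps$. Hence $x$ measures how far the spectrum reaches beyond the filter.

The shape is written as $W=U_0+w+n(w)$. Here $w$ lies in the real subspace of the Sobolev space $H^{30}(\mathbb R)$ that satisfies the three linearized constraints. The correction $n(w)$ is given by the implicit function theorem. It is a combination of three fixed smooth functions supported in $(-1,1)$, and depends only on $w(0)$, $w'(0)$ and $w''(0)$. We take $w$ in the ball $B=\{\|w\|_{H^{30}}\le(\ln\Omega)^{-1/4}\}$ and measure its variations by
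\[
|\delta w|_*=\|\delta w\|_{H^{30}(-1,1)}+\Omega^{-10}\|\delta w\|_{H^{30}(\mathbb R)} .
\]
At fixed $\Omega$ this is equivalent to the $H^{30}$ norm. The high index is harmless, since a perturbation of small energy is small in every Sobolev norm once it has passed a filter.

Let $A(x)={\rm Ai}(-x)$, with zeros $a_1\approx2.338<a_2<\cdots$. We define the \emph{Airy map}
\begin{equation}
f(x)=\mu-\kappa S(x),\qquad S(x)=x+\frac{A'(x)^2}{A(x)^2},
\label{map}
\end{equation}
where $\kappa=1/2$ in design I and $\kappa=-\eta^2/2$ in design II. The following reduction is proved in the Appendix.

\begin{proposition}
Fix $\mu$ and a finite union $K$ of compact intervals containing no zero of $A$. For large $\Omega$, the step $(x,w)\mapsto(x^+,w^+)$ is $C^1$ on $K\times B$, and $w^+$ lies in the interior of $B$. The error $\rho=x^+-f(x)$ and the new shape satisfy
\begin{equation}
\begin{gathered}
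|\rho|\le\lambda,\qquad
|\delta\rho|\le\lambda|\delta x|+C|\delta w|_*,\\
|\delta w^+|_*\le\lambda\,(|\delta x|+|\delta w|_*),
\end{gathered}
\label{red}
\end{equation}
where $C$ is fixed and $\lambda\to0$ as $\Omega\to\infty$. The energy behind filter 1 is a state-independent multiple of $A(x)^2+o(1)$. In design II, so are the energy at each point of arm 2, the output energy and the rms output bandwidth.

For each large $\Omega$, these conclusions persist on a nonempty open set of parameters of the full model (\ref{nlse}). This set has finite $E_{\rm sat}$ and $\Omega_g$ and includes small $\beta_2$ of either sign. (In design I, the amplifier input energy is then an extra component of $w$.)
\end{proposition}

The Airy equation $A''=-xA$ gives $S=-(\ln|A|)''$. The Hadamard product of $A$, an entire function of order $3/2$ \cite{dlmf}, therefore yields
\begin{equation}
S(x)=\sum_{k\ge1}\frac1{(x-a_k)^2}.
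\label{poles}
\end{equation}
Thus $S$ increases on $(-\infty,a_1)$. On each gap $(a_k,a_{k+1})$ it is strictly convex and diverges at both ends.

This gives a criterion for steady operation of the limiting map in design I. If $\mu<a_1$, every orbit of $f$ enters the invariant interval $[f(\mu),\mu]$ after two steps. There $f$ decreases, so the round-trip map $f\circ f$ increases and each of its orbits converges to a fixed point. Pulsation of the map therefore requires $\mu\ge a_1$, that is,
\begin{equation}
\Omega_{\rm SPM}\ge\Omega+a_1(2\Omega)^{1/3}.
\label{thr}
\end{equation}
Here $\Omega_{\rm SPM}=(2/\pi e)^{1/2}E_*$ is the peak frequency shift of a pulse with shape $h$ and energy $E_*$. In other words, the first dark fringe of its SPM spectrum must reach the filter. At fixed pump this happens when the separation is reduced, in line with the trend in Ref.~\cite{cao}. With enough pump, however, it can happen at any separation.

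\section{Pulsating dissipative solitons}

\subsection{Period-$N$ pulsation with prescribed energies}

Let $E_n$ be the energy behind filter 1 in round trip $n$. A periodic DS is called exponentially stable if all nearby fields converge to it exponentially in $H^{30}$, up to phase and timing.

\begin{theorem}
Let $N\ge2$, let $p_0,\dots,p_{N-1}$ be any positive numbers, and let $\vartheta>0$. For either design and every sufficiently large $\Omega$, there is a nonempty open set of parameters of the full model with an exponentially stable DS of minimal period $N$. Its energies satisfy
\begin{equation}
\Big|\frac{E_n}{\bar E\,p_n}-1\Big|<\vartheta,\qquad 0\le n<N,
\label{pattern}
\end{equation}
for some $\bar E>0$. In design II, the energy at every point of arm 2, the output energy and the rms output bandwidth also obey Eq.~(\ref{pattern}), each with its own constant. The open set contains all-normal-dispersion cavities.
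\end{theorem}

For example, the pattern $(R,1,\dots,1)$ gives one pulse about $R$ times stronger than the others, for any $R$ and $N$. In design II this ratio is measured at a linear coupler behind the second passive fiber. This is the port at which the scalar simulation of Ref.~\cite{cao} gave 1.006. The output spectrum breathes by the same factor.

\subsection{Chaotic pulsation}

A single cavity can also support all sequences drawn from a finite set of energy levels.

\begin{theorem}
Let $p_1,\dots,p_M$ be distinct positive numbers and let $\vartheta>0$. For either design and every sufficiently large $\Omega$, there are a nonempty open set of parameters and a constant $\bar E>0$ with the following property. For every sequence $(j_n)_{n\in\mathbb Z}$ in $\{1,\dots,M\}$, there is an orbit of localized pulses with $|E_n/(\bar Ep_{j_n})-1|<\vartheta$ for all $n$.
\end{theorem}

For small $\vartheta$, such a cavity has at least $M^n$ distinguishable energy histories of length $n$. We do not claim that these orbits attract nearby fields.

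\section{Analysis of pulsation in Mamyshev oscillators}

\subsection{Periodic pulsation in the Airy map}

The energy $A^2$ is related to $S$ by
\begin{equation}
A^2=F/S,\qquad F=A'^2+xA^2\sim\sqrt x/\pi
\label{F}
\end{equation}
as $x\to\infty$. We also use that the gap lengths $a_{k+1}-a_k$ are bounded \cite{dlmf}. At large $x$, finding a cycle then becomes an algebraic problem.

\begin{lemma}
Let $y_0,\dots,y_{q-1}$ be positive, with $q\ge2$ and cyclic indices. Let $m$ be real and put $s_i=(m-y_{i+1})/\kappa$. Suppose that $s_0=y_0$ and that $s_i>y_i$ for $i\ne0$. For every large $X$ there is a $\mu$ for which $f$ has an orbit $x_0,\dots,x_q=x_0$ with $f'(x_0)=0$ and
\[
\pi\sqrt X\,A(x_i)^2\to\sqrt{y_i}/s_i\qquad(X\to\infty).
\]
\end{lemma}

\emph{Proof.} Let $\Delta_i$ be a gap whose closure contains $Xy_i$, and let $\xi_i$ minimize $S$ on it. We have $S\ge x$, with equality at the zero of $A'$ in the gap. Hence $S(\xi_i)=Xy_i+O(1)$.

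Let $\mu$ range over the closure of $\kappa S(\xi_0)+\Delta_1$. Since $s_0=y_0$, we have $\mu=Xm+O(1)$. Put $x_q=\xi_0$, and for $i=q-1,\dots,1$ solve
\[
S(x_i)=(\mu-x_{i+1})/\kappa=Xs_i+O(1)
\]
for $x_i\in\Delta_i$ with $x_i>\xi_i$. Because $s_i>y_i$, there is a unique solution for large $X$, and it is continuous in $\mu$. By construction $f(x_i)=x_{i+1}$.

As $\mu$ crosses its range, $f(\xi_0)$ moves from one end of $\Delta_1$ to the other, while $x_1$ stays inside. The two coincide for some $\mu$, which closes the orbit with $x_0=\xi_0$. Equation (\ref{F}) gives the energies. $\square$

We now show that any pattern can be obtained. After an arbitrarily small change, we may assume that the $p_n$ are distinct.

In design I, rescale and relabel cyclically so that $p_0=1$ is the largest. Take $q=2N$ and
\[
y_{2n}=p_n^2,\qquad y_{2n+1}=2,\qquad m=5/2 .
\]
Then $s_{2n}=1\ge y_{2n}$, with equality only for $n=0$. Also $s_{2n+1}=5-2p_{n+1}^2>2$. Lemma 1 applies, and $\sqrt{y_{2n}}/s_{2n}=p_n$.

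In design II, take $q=N$. On the box $0\le r_i\le1/p_i$, define
\begin{equation}
\begin{split}
m(r)&=\max_i\big(r_{i+1}^2-|\kappa|/p_i^2\big),\\
\tilde r_i&=\frac{p_i}{|\kappa|}\max\{r_{i+1}^2-m(r),\,0\}.
\end{split}
\end{equation}
The map $r\mapsto\tilde r$ is continuous and satisfies $\max_ip_i\tilde r_i=1$. It therefore sends the box into itself, and Brouwer's theorem gives a fixed point.

No coordinate of this point vanishes. Indeed, $r_i=0$ would give $m\ge0$ and then $r_{i-1}=0$. Going around the cycle would give $r=0$, contrary to $\max_ip_ir_i=1$.

Put $y_i=r_i^2$. Then $s_i=r_i/p_i$, so $\sqrt{y_i}/s_i=p_i$. Moreover $s_i\ge y_i$, with equality at some index, which we label 0. To make the other inequalities strict, note that
\[
|\kappa|(s_i-y_i)=y_{i+1}-|\kappa|y_i-m .
\]
At fixed $m$ this is an invertible affine function of $y$, since $|\kappa|<1$. An arbitrarily small change of $y$ therefore makes $s_i>y_i$ for all $i\ne0$ and keeps $s_0=y_0$. Lemma 1 applies again.

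\subsection{Stability in the lumped model}

To finish the proof of Theorem 1, fix $X$ so large that the cycle reproduces the pattern well within the tolerance. This fixes $\mu$. Since $f'(x_0)=0$, there are numbers $\ell_i>|f'(x_i)|$ with $\prod_i\ell_i<1/2$. Choose closed intervals $K_i$ centered at $x_i$, so small that $|f'|<\ell_i$ on $K_i$. For $i<q-1$, let the radius of $K_{i+1}$ be $\ell_i$ times that of $K_i$. Then $f$ maps each $K_i$ into the interior of $K_{i+1}$, cyclically.

Apply Proposition 1 with $K=\bigcup_iK_i$. For large $\Omega$, one step maps $K_i\times B$ into the interior of $K_{i+1}\times B$. In the norm
\begin{equation}
\max\{|\delta x|,\ \lambda^{-1/2}|\delta w|_*\},
\label{norm}
\end{equation}
Eq.~(\ref{red}) shows that its derivative is within $O(\lambda^{1/2})$ of $(\delta x,\delta w)\mapsto(f'(x)\delta x,0)$. The derivative of $q$ steps thus has norm at most $1/2+o(1)$.

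Hence $q$ steps contract the complete convex set $K_0\times B$. The fixed point is interior and attracts the whole set exponentially. Proposition 1 gives Eq.~(\ref{pattern}) and the statements about arm 2. For a small enough tolerance the $N$ energies are distinct, so the minimal period is $N$. Only the conclusions of Proposition 1 were used, so the result holds on its open parameter set. $\square$

\subsection{Chaotic pulsation in the lumped model}

To prove Theorem 2, use Eq.~(\ref{F}) to choose zeros $a_{k_j}$ for which $F(a_{k_j})/p_j$ is independent of $j$ to high relative accuracy. Let $Y=[0,1+\max_ja_{k_j}]$, and take $\mu/\kappa$ large and positive. By Eq.~(\ref{poles}), $f$ has inverse branches $\phi_j$ on $Y$, with values just below $a_{k_j}$ and with $|\phi_j'|\le1/2$. On these branches
\[
A^2=(\kappa/\mu)\,[F(a_{k_j})+o(1)]\qquad(\mu/\kappa\to\infty).
\]
Fix such a $\mu$ and put $K=\bigcup_j\phi_j(Y)$, a compact subset of the interior of $Y$. An orbit with itinerary $(j_n)$ is a solution of
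\begin{align*}
x_n&=\phi_{j_n}\big(x_{n+1}-\rho(x_n,w_n)\big),\\
w_n&=w^+(x_{n-1},w_{n-1}).
\end{align*}
For large $\Omega$, the right-hand sides map $\prod_n[\phi_{j_n}(Y)\times B]$ into itself. Their Lipschitz constant is at most $1/2+o(1)$ in the supremum over $n$ of the norm (\ref{norm}). The fixed point is the required orbit. In design I, each symbol is used for two consecutive steps. $\square$

\section{Discussion and conclusion}

The Airy map has a simple physical origin. Near its edge, the SPM spectrum has fringes of width $\eps^{-1}$. Their curvature lengthens the filtered pulse by a relative amount $\eta^2\eps^2S/2$. The next spectral edge, located near $\Omega$, then moves by an amount of order $\Omega\eps^2\sim\eps^{-1}$, which is again a fringe width. The feedback through the pulse duration therefore stays finite at any separation. A map for the energy alone would miss it, since in design I the amplifier erases all memory of the input energy.

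These results concern a model and do not replace the measurement in Ref.~\cite{cao}. We have not estimated the required separation, the allowed dispersion, the parameter windows or the basins of attraction. The last three may be very small. Design II also needs a nonlinear phase of order $\Omega^2$. Raman scattering and slow gain dynamics are omitted. The large energy variation does not occur everywhere in the loop: the amplified energy is nearly constant in arm 1 of design II and in both arms of design I. Extending the reduction to strong dispersion would be the natural step toward a test in a polarization-maintaining MO.

In conclusion, the scalar MO supports stable pulsation with any period and any pattern of relative energies, to any accuracy, as well as chaotic orbits. The Mamyshev regenerators alone can produce an unbounded energy ratio at a linear output port. A large filter separation does not by itself prevent pulsation.

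\section*{Appendix}

We prove Proposition 1. The stationary-phase picture of SPM spectra \cite{finot} and the Airy limit at merging stationary points \cite{cfu} are classical. So is the study of a strongly dissipative map through a one-dimensional limit \cite{wy}. What is needed here is the second-order change of the filtered pulse, with control of its dependence on the whole input field.

We write $Q=O_1(d)$ if $\|Q\|\le Cd$ and $\|\delta Q\|\le Cd(|\delta x|+|\delta w|_*)$, uniformly on $K\times B$. Unless a bound is pointwise, filtered fields are measured in $H^l(\mathbb R)$ for any fixed $l$. Note that $\Omega^{-1}=2\eps^3$.

\subsection*{1. The pulse behind filter 1}

By Eq.~(\ref{gauge}),
\[
\psi(s):=|U(s)|^2-|U(0)|^2-s=2\eps^2xs+s^3\zeta(s).
\]
As $\Omega\to\infty$, $\zeta$ converges in $C^4[-1,1]$ to its value for $U_0$, and $\zeta(0)\to-2/3$. Choose a fixed smooth cutoff $\chi$, equal to 1 near 0. Take its support inside $|s|\le1/2$ and so small that $3\zeta+s\zeta'\le-1$ there. Splitting Eq.~(\ref{V}) with $\chi$ gives
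\begin{gather*}
e^{-i\Omega|U(0)|^2}V=hJ+\mathcal R,\\
J(\tau)=\int e^{\eta\tau s}h(\eta s)\chi(s)U(s)e^{i\Omega\psi(s)}ds .
\end{gather*}

On the support of $1-\chi$ we have $\psi'\le-c<0$, because the maximum of $(|U_0|^2)'$ is unique. Integrate by parts 25 times and apply Young's inequality to the Gaussian kernel. This gives $\|\mathcal R\|=O(\Omega^{-25})$. A variation of the phase costs a factor $\Omega$, and passing to $|\cdot|_*$ costs $\Omega^{10}$. Hence $\mathcal R=O_1(\Omega^{-14})$.

For an amplitude $\alpha$ supported with $\chi$, the substitution $s=\eps\sigma$ gives
\[
M_j:=\eps^{-j-1}\!\int\! s^j\alpha\,e^{i\Omega\psi}ds
=\int\!\sigma^j\alpha(\eps\sigma)e^{i\Theta}d\sigma,
\]
where $\Theta=x\sigma+\sigma^3\zeta(\eps\sigma)/2$. Outside a fixed bounded set of $\sigma$, we have $|\Theta'|\ge\sigma^2/4$, $|\Theta^{(n)}|\le C|\sigma|^{3-n}$ for $n\le4$, and $\eps\le1/|\sigma|$ on the support. Three integrations by parts bound the integrand there by $C\|\alpha\|_{C^3}|\sigma|^{j-9}$. On bounded sets, $\Theta\to x\sigma-\sigma^3/3$. For $j\le6$ it follows that $|M_j|\le C\|\alpha\|_{C^3}$ and
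\[
M_j=2\pi\alpha(0)(-i\partial_x)^jA(x)+o(1)\|\alpha\|_{C^3}.
\]

Now let $j\le3$. Varying $w$ in the phase inserts $i\sigma^3\delta\zeta/2$, which is covered by the bound on $M_{j+3}$. Varying $x$ inserts $i\sigma$, plus a term of the previous kind with $\delta\zeta=O(\eps^2)$. Thus $\partial_xM_j=iM_{j+1}+O(\eps^2)$.

Each $\tau$ derivative of $J$ inserts $\eta s$. Absorbing powers of $s$ beyond the third into $\alpha$, we obtain the pointwise bounds
\begin{equation}
J^{(j)}(\tau)=O_1\big(\eps^{1+\min(j,3)}e^{|\tau|}\big),\qquad j\ge0 .
\label{Jb}
\end{equation}
For $j\le2$ we also obtain
\begin{equation}
J^{(j)}(0)=2\pi U_0(0)\,\eps\,(-i\eta\eps)^j\,[A^{(j)}(x)+o(1)],
\label{J0}
\end{equation}
where the $x$ derivative of the error is $o(1)$ as well. Since $A\ne0$ on $K$, we can normalize:
\begin{equation}
v:=\frac{e^{-i\Omega|U(0)|^2}V}{J(0)}=\frac{hJ}{J(0)}+O_1(\Omega^{-13}).
\label{v}
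\end{equation}

Let $d_j=(\ln J)^{(j)}(0)=O_1(\eps^j)$ for $j=1,2$. The functions $J/J(0)$ and $\exp(d_1\tau+d_2\tau^2/2)$ have the same Taylor polynomial of degree two. Their higher derivatives are $O_1(\eps^3e^{|\tau|+\tau^2/4})$. Multiplying by $h$ gives
\[
v=\exp[d_1\tau-(1-d_2)\tau^2/2]+O_1(\eps^3).
\]
Therefore
\begin{equation}
I:=|v|^2=I_*e^{-b(\tau-\tau_*)^2}+O_1(\eps^3),
\label{I}
\end{equation}
with $I_*=1+O_1(\eps^2)$, $\tau_*=O_1(\eps)$ and $b=1-{\rm Re}\,d_2$. By Eq.~(\ref{J0}) and $S=-(\ln|A|)''$,
\begin{equation}
(1-b)/\eps^2=\eta^2S(x)+o(1).
\label{b}
\end{equation}
This relation may be differentiated in $x$, and its left side is $O_1(1)$. Finally, $\|V\|_{L^2}^2=\sqrt\pi\,|J(0)|^2[1+o(1)]$, which proves the statement about the energy behind filter 1.

\subsection*{2. Design I}

A Gaussian intensity proportional to $e^{-b\tau^2}$ with unit integral has maximal slope $(2/\pi e)^{1/2}b$. This maximum is nondegenerate, so its value and position depend smoothly on the profile. Equations (\ref{dI}) and (\ref{I}) give
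\[
1+2\eps^2x^+=(1+2\eps^2\mu)\,b+O_1(\eps^3).
\]
With Eq.~(\ref{b}), this yields $x^+=\mu-S(x)/2+\rho$ and the stated bounds on $\rho$. Since $v=h+O_1(\eps)$ in every $H^l$, imposing Eq.~(\ref{gauge}) gives $w^+=O_1(\eps)$ in $H^{30}$. This proves Eq.~(\ref{red}).

\subsection*{3. Design II}

Put $P=G_2^2|J(0)|^2=\Omega^2[A(x)^2+o(1)]$, which is $O_1(\Omega^2)$. Up to a constant phase, Eq.~(\ref{dII}) reads
\[
U^+=G_1\!\int h(t-\tau/\eta)\sqrt P\,v\,e^{i\Psi}d\tau,\quad
\Psi=PI+\frac{\Omega\tau}\eta .
\]
Let $T=\sqrt{\ln\Omega}$. For $|\tau|\le T+2$, Eqs.~(\ref{Jb}) and (\ref{v}) show that $v/h-1$ and its derivatives are $O(\Omega^{-1/4})$. We split the integral into four parts by a partition of unity with uniformly bounded derivatives.

(a) $|\tau|\le1/2$. Here $I''\le-c$. Since $\Omega/(\eta P)=O_1(\eps^3)$, there is exactly one stationary point, $\tau_1=\tau_*+O_1(\eps^3)$. Change variables by $\Psi-\Psi(\tau_1)=-Py^2$. The new amplitude $\alpha(y;t)$ is $O_1(1)$ in every $C^n$ norm in $y$, with values in $H^l$. We use the stationary-phase formula \cite{stein}
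\[
\sqrt P\int\alpha\,e^{-iPy^2}dy=\sqrt\pi\,e^{-i\pi/4}\alpha(0;t)+O(P^{-1}).
\]
Its error is linear in $\alpha$ and keeps its order under $P\partial_P$. By Eq.~(\ref{I}), $2\pi I(\tau_1)/|I''(\tau_1)|=\pi/b+O_1(\eps^3)$. This part of the integral is therefore
\[
e^{i\theta}\big[(\pi/b)^{1/2}h(t-\tau_1/\eta)+O_1(\eps^3)\big],
\]
with $\theta=\Psi(\tau_1)+\arg v(\tau_1)-\pi/4$. We factor $e^{i\theta}$ out of all four parts. In the other three, a variation of $\Psi-\theta$ costs at most a factor $C\Omega^2$.

(b) $1/4\le|\tau|\le T$. Here $P|I'|\ge c\Omega^2Te^{-T^2}=c\Omega T$. Hence $|\Psi'|\ge c\Omega$ and $|\Psi^{(n)}/\Psi'|\le C_nT^n$. Five integrations by parts gain $\Omega^{-5}$ times a power of $T$. The amplitude costs $\Omega$ and a variation costs $\Omega^2$, so this part is $O_1(\eps^3)$.

(c) $|\tau|\ge T+1$. Here $P|I^{(n)}|\le C_n\Omega T^ne^{-2T}=o(\Omega)$, by Eqs.~(\ref{Jb}) and (\ref{v}). The bounds on $\Psi$ in (b) hold again, and this part is also $O_1(\eps^3)$.

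(d) $T-1\le|\tau|\le T+2$. This part, denoted $Z$, contains a second stationary point and produces a weak satellite pulse. We use van der Corput's bound on an interval \cite{stein},
\[
\Big|\int\alpha e^{i\Psi}\Big|\le CD^{-1/n}\Big(\sup|\alpha|+\int|\alpha'|\Big).
\]
It holds if $|\Psi^{(n)}|\ge D$ with $n=2$, or with $n=1$ and $\Psi'$ monotone.

On both intervals of (d), $I'\sim-2\tau I$ and $I''\sim4\tau^2I$, so $\Psi'$ is monotone. The subinterval on which $P|I'|$ is within a factor 2 of $\Omega/\eta$ has length $O(1/T)$. On it, $\Psi''\ge cT\Omega$, and $\sqrt Pv$ has size and total variation $O(\sqrt{\Omega/T})$. It contributes $O(1/T)$. Elsewhere $|\Psi'|\ge\Omega/2\eta$, and the size and total variation are at most $\Omega^{1/2+o(1)}$. The contribution is then $\Omega^{-1/2+o(1)}$.

Each interval has length 3. On it, each derivative of the kernel is bounded by a function of $t$ with $L^2$ norm $O(1)$. Hence $\|Z\|_{H^l}=O(1/T)$. Estimating the integrand by its modulus also gives $Z=O_1(\Omega^3)$. For $|t|\le3$, the kernel and its derivatives are at most $\Omega^{-1/(2\eta^2)+o(1)}\le\Omega^{-4}$, because $\eta\le1/3$. Thus $Z=O_1(\eps^3)$ in $H^l(-3,3)$.

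The shift, phase and scale in Eq.~(\ref{gauge}) depend only on $U^+$ near $t=-2^{-1/2}$. The maximal slope of $h^2$ is $(2/e)^{1/2}$, so
\[
1+2\eps^2x^+=(1+2\eps^2\mu)/b+O_1(\eps^3).
\]
With Eq.~(\ref{b}), this yields $x^+=\mu+\eta^2S(x)/2+\rho$ and the bounds on $\rho$. The new shape $w^+$ is $O_1(\eps^3)$ in $H^{30}(-1,1)$. In $H^{30}(\mathbb R)$ its size is $O(1/T)$, below the radius $T^{-1/2}$ of $B$. Its derivative in that norm is $O(\Omega^3)$, which the weight $\Omega^{-10}$ makes negligible. This proves Eq.~(\ref{red}).

The gain of arm 2 is linear, so the energy at each of its points is a fixed multiple of $\|V\|_{L^2}^2$. The output has the shape $ve^{iPI}$, with $v\to h$. Its rms bandwidth is $P[\|h\,(h^2)'\|_{L^2}/\|h\|_{L^2}+o(1)]$, as claimed.

\subsection*{4. Finite saturation, dispersion and gain bandwidth}

Now fix $\Omega$. It suffices to show that the step map of the full model converges to the ideal one in $C^1$, uniformly on $K\times B$. Equation (\ref{red}) then persists with $\lambda$ and $C$ doubled.

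For $\beta_2=\Omega_g^{-2}=0$, Eq.~(\ref{nlse}) has the solution
\[
u(z)=\sqrt{\frac{E(z)}{E(0)}}\,u(0)
\exp\Big[i\frac{|u(0)|^2}{E(0)}\int_0^z\gamma E\,dz'\Big].
\]
It is smooth in $1/E_{\rm sat}$ at 0, which covers design II.

In design I, the gain fiber obeys $E'=(E/L)e^{(E_*-E)/E_{\rm sat}}$. Let $E(0)$ range over a compact subinterval of $(0,E_*)$. As $E_{\rm sat}\to0$, the growth rate diverges below $E_*$ and vanishes above it. Hence $E(z)\to E_*$ boundedly for each $z>0$. Likewise
\[
\frac{\partial E(z)}{\partial E(0)}=\frac{E(z)}{E(0)}\,e^{-[E(z)-E(0)]/E_{\rm sat}}\to0
\]
boundedly. Dominated convergence gives Eq.~(\ref{dI}) as a $C^1$ limit.

The ideal step does not depend on $E(0)$. Its filter transmits a fraction of order $\eps^2$, so the next input energy lies in a compact subinterval of $(0,E_*)$. We append $E(0)$ to $w$, let it range over a slightly larger such interval, and give it a small enough weight in $|\cdot|_*$. Equation (\ref{red}) then holds for small $E_{\rm sat}$.

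Next fix $E_{\rm sat}$ and $g_0$, and let $\nu$ be the largest value of $|\beta_2|+\Omega_g^{-2}$ in the cavity. In every $H^l$, the dispersion term is skew and the gain-bandwidth term is dissipative. Also $0\le g\le g_0$ and
\[
\big\||u|^2u\big\|_{H^{30}}\le C\|u\|_{L^\infty}^2\|u\|_{H^{30}} .
\]
Hence $u$ is bounded in $H^{30}$, independently of $\nu$, as long as it is bounded in $L^\infty$. The two extra terms are then $O(\nu)$ in $H^1$. By Gronwall's inequality, $u$ stays within $O(\nu)$ of the explicit solution in $H^1$. This in turn maintains the $L^\infty$ bound along the whole arm.

The same energy estimate bounds solutions of the linearized equation in $H^3$, since the extra source $\delta g\,u_{tt}$ is controlled by the $H^{30}$ bound on $u$. These solutions therefore also converge in $H^1$ at rate $O(\nu)$. Each filter maps $H^1$ boundedly into every $H^l$. This gives the required $C^1$ convergence. Energies and rms bandwidths converge too, being continuous in $H^1$.

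The same comparison shows that the step map depends continuously, in $C^1$, on all fiber, loss and filter parameters. The estimates thus hold on an open set. If the arms of design I differ slightly, two step maps alternate. Both obey Eq.~(\ref{red}), and Section IV applies unchanged. $\square$

\begin{thebibliography}{99}
\bibitem{grelu} P. Grelu and N. Akhmediev, Nat. Photonics \textbf{6}, 84 (2012).
\bibitem{soto} J. M. Soto-Crespo, M. Grapinet, P. Grelu, and N. Akhmediev, Phys. Rev. E \textbf{70}, 066612 (2004).
\bibitem{wang} Z. Wang, A. Coillet, S. Hamdi, Z. Zhang, and P. Grelu, Laser Photonics Rev. \textbf{17}, 2200298 (2023).
\bibitem{chang} W. Chang, J. M. Soto-Crespo, P. Vouzas, and N. Akhmediev, Phys. Rev. E \textbf{92}, 022926 (2015).
\bibitem{mamyshev} P. V. Mamyshev, in \emph{24th European Conference on Optical Communication} (1998), Vol.~1, p.~475.
\bibitem{liu} Z. Liu, Z. M. Ziegler, L. G. Wright, and F. W. Wise, Optica \textbf{4}, 649 (2017).
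\bibitem{pitois} S. Pitois, C. Finot, L. Provost, and D. J. Richardson, J. Opt. Soc. Am. B \textbf{25}, 1537 (2008).
\bibitem{cao} B. Cao, K. Zhao, C. Gao, X. Xiao, C. Bao, and C. Yang, Pulsating dissipative solitons in a Mamyshev oscillator, arXiv:2109.00989; Phys. Rev. A \textbf{106}, 023519 (2022). Numbers are quoted from the preprint.
\bibitem{kuprikov} E. Kuprikov et al., Bifurcations and multiple-period soliton pulsations in Mamyshev oscillator, in \emph{2022 International Conference Laser Optics} (IEEE, 2022).
\bibitem{yan} D. Yan, X. Li, M. Han, S. Zhang, C. Wang, and H. Li, Chaos Solitons Fractals \textbf{177}, 114250 (2023).
\bibitem{li} F. Li, P. K. A. Wai, and J. N. Kutz, J. Opt. Soc. Am. B \textbf{27}, 2068 (2010).
\bibitem{kutz} J. N. Kutz, A. Rahman, M. R. Ebers, J. Koch, and J. J. Bramburger, arXiv:2211.11748.
\bibitem{shinglot} V. Shinglot and J. Zweck, arXiv:2508.01133 and arXiv:2508.02735.
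\bibitem{dlmf} \emph{NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver et al. (Cambridge University Press, 2010), Chap.~9.
\bibitem{finot} C. Finot, F. Chaussard, and S. Boscolo, Simple guidelines to predict self-phase modulation patterns, arXiv:1808.04672.
\bibitem{cfu} C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. \textbf{53}, 599 (1957).
\bibitem{wy} Q. Wang and L.-S. Young, Commun. Math. Phys. \textbf{218}, 1 (2001).
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII, Sec.~1.
\end{thebibliography}

\end{document}
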